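\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[round,authoryear]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pn}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Beyond Squared Loss: Estimating Learnability from Sublinear
Samples via Multiscale Cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
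Finding a good linear predictor in dimension $d$ takes order $d$
observations. Kong and Valiant showed that the risk of the best predictor
can be estimated from far fewer, for squared loss and for a classification
model with Gaussian covariates. We settle the corresponding question for
general convex Lipschitz losses, arbitrary labels and an unknown covariate
law. For sub-exponential covariates, the optimal risk over a Euclidean ball
of radius $B$ can be estimated to any fixed accuracy $\eps$ from
$d^{1-\gamma}$ observations, where $\gamma>0$ does not depend on $d$. The
estimator runs a polynomial version of accelerated gradient descent at
several sample sizes and cancels the whole overfitting bias. We also
determine the best exponent. When the covariates have second-moment matrix
at most the identity and sub-Gaussian constant $L\ge(B/\eps)^3$, it is
$\gamma=L^{-\Theta(N)}$, with $N=B/\sqrt\eps$ for logistic loss and
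$N=B/\eps$ for hinge and absolute loss. The saving is thus exponentially
small in the number of accelerated gradient steps. Tails of order
$\exp(-t^\alpha)$ with $\alpha<1$ can rule out every positive exponent.
\end{abstract}

\section{Introduction}

Let $(X_1,Y_1),\ldots,(X_n,Y_n)$ be drawn independently from an unknown law
$P$ on $\R^d\times\mathcal Y$. Given a convex loss $\ell$ and a radius $B$,
put
\begin{equation}\label{eq:model}
R(\theta)=\E\,\ell(\ip X\theta,Y),\qquad
\OPT(P)=\min_{|\theta|\le B}R(\theta).
\end{equation}
Estimating \emph{learnability} means estimating the number $\OPT(P)$,
without having to produce a predictor that attains it.

\subsection{The Linear-Sample Barrier in Estimating Learnability}

If the covariates have unit variance in every direction, finding a
near-minimizer takes order $d$ observations. Below that size the optimal
training error is uninformative. For example, $n\ll d$ Gaussian covariates
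are nearly orthogonal, so a vector of norm $O(\sqrt{n/d})$ interpolates any
bounded labels.

\citet{KV} showed that $d^{1-\gamma}$ observations can nevertheless suffice
to estimate the optimal risk. For squared loss they use the formula
$\E Y^2-b^\top\Sigma^{-1}b$, where $b=\E XY$ and $\Sigma=\E XX^\top$. For
classification they assume Gaussian covariates and a correctly specified
model, which leads back to the same moments. They left other losses and more
general settings open.

For logistic or hinge loss under a general law, the optimum has no closed
form and depends on moments of every order. We ask whether a polynomial
saving over learning is still possible, and how large it can be.

\subsection{Learning-Curve Extrapolation: The Multiscale Principle}

\citet{Zhu} improve manifold estimators by fitting at several scales and
choosing affine weights that annihilate the scale coefficients of the bias.
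We apply their principle with the sample size as the scale. Let $\Pn_m$ be
the empirical law of the first $m$ observations. Suppose that a training
procedure reports a value $\Phi(\Pn_m)$ with
\begin{equation}\label{eq:curve}
\E\,\Phi(\Pn_m)=\Phi(P)+\sum_{j=1}^{K-1}b_j(P)\,m^{-j}.
\end{equation}
The weights
\begin{equation}\label{eq:weights}
w_i=\prod_{l\le K,\;l\ne i}\frac{i}{i-l}\quad\text{satisfy}\quad
\sum_{i=1}^Kw_i=1,\qquad\sum_{i=1}^Kw_i\,i^{-j}=0\quad(1\le j<K),
\end{equation}
by Lagrange interpolation at the nodes $1/i$. Hence $\sum_iw_i\Phi(\Pn_{im})$
is unbiased for $\Phi(P)$.

In manifold fitting the bias is small, and one cancels its leading term.
Here $b_j(P)$ can have order $d^j$ while $m\ll d$, so the terms of
\eqref{eq:curve} diverge and no remainder can be tolerated. We therefore
design the training procedure so that the expansion terminates. It takes
finitely many gradient steps on a polynomial surrogate of the loss. The
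variance of its output is then of order at most $m^{-1}(d/m)^{2K-2}$, which
vanishes at some sample size polynomially smaller than $d$.

The number $K$ is exponential in the number of gradient steps. A second use
of cancellation across scales shows that this loss is unavoidable. There we
cancel the low-order mixed moments of two almost equal variables by adding
rare values at much larger scales.

\subsection{Main contributions}

\emph{Sublinear estimation for every convex Lipschitz loss.}
For sub-exponential covariates, including all isotropic log-concave laws,
$\OPT(P)$ can be estimated from $d^{1-\gamma}$ observations in time linear
in the size of the data (Theorem~\ref{thm:upper}). Nothing is assumed about
the law of $Y$ given $X$. The Bayes error of the logistic model can likewise
be estimated without Gaussian covariates (Corollary~\ref{cor:bayes}).

\emph{The optimal exponent.}
For logistic, hinge and absolute loss we prove a lower bound that determines
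$\log(1/\gamma)$ up to a universal factor (Theorem~\ref{thm:lower}). For
logistic and absolute loss it holds even if $\Sigma$ is known to be the
identity. In that case squared loss needs only order $\sqrt d$ observations.

\emph{The tail threshold.}
The sub-exponential condition cannot be replaced by tails of order
$\exp(-t^\alpha)$ for any $\alpha<1$ (Proposition~\ref{prop:tails}).

\begin{table}[htbp]
\centering\footnotesize
\caption{Earlier benchmarks and the guarantees proved here.}
\begin{tabular}{@{}lllll@{}}
\toprule
Target&Covariates&Labels&Sample size&Source\\
\midrule
Squared loss&known $\Sigma$&arbitrary&$\Theta(\sqrt d)$&KV\\
Squared loss, $B\asymp1$&unknown $\Sigma$&linear model&
 $d^{1-\Theta(\sqrt\eps)}$&KV\\
Classification error&Gaussian&logistic model&$d^{1-\gamma}$&KV\\
\addlinespace
Convex Lipschitz loss&sub-exponential&arbitrary&$d^{1-\gamma}$&
 Theorem~\ref{thm:upper}\\
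Logistic loss&sub-Gaussian&arbitrary&
 $d^{1-L^{-\Theta(B/\sqrt\eps)}}$&Theorem~\ref{thm:lower}\\
Hinge or absolute loss&sub-Gaussian&arbitrary&
 $d^{1-L^{-\Theta(B/\eps)}}$&Theorem~\ref{thm:lower}\\
\bottomrule
\end{tabular}

\smallskip
KV is \citet{KV}, whose squared-loss results assume fourth-moment bounds.
Accuracy is fixed as $d\to\infty$. The last two rows assume
$L\ge(B/\eps)^3$.
\end{table}

\subsection{Related Work}

The closest work is \citet{KV}. Signal strength in dense linear models was
also studied by \citet{Dicker} and \citet{VG}. \citet{CLM} treat generalized
linear models with $n\asymp d$, for Gaussian covariates or for linear images
of independent coordinates, mostly with known covariance. \citet{Maleki}
survey functional estimation when the parameter cannot be learned. We know
of no earlier polynomially sublinear bound for logistic or hinge risk with
arbitrary labels.

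Extrapolation in the sample size is the generalized jackknife of
\citet{SGO}. In growing dimension, \citet{Lin} analyze the jackknife for
$Z$-estimators, and \citet{CK} obtain higher-order debiasing for regression
coefficients when $d\log^2n=o(n)$. Both work with $d\ll n$. Replacing a
functional by a polynomial and estimating the polynomial without bias goes
back at least to \citet{LNS}, and \citet{CSS} use power series to obtain
unbiased gradients from noisy data. Tree expansions of polynomial iterations
appear in \citet{BLM}, and \citet{BJNW} index higher-order bias corrections
by rooted trees.

Our hard instances combine the chain-shaped objectives of \citet{Nesterov}
with hidden directions and matched moments as in \citet{DKS}. Their analysis
uses the second-moment method and the cavity method \citep{Talagrand}. The
form of the answer resembles the complexity of estimating the size of a
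maximum matching, where the polynomial saving also disappears as the error
tends to zero \citep{BKS,BRR}.

\subsection{Outline}

Section~\ref{sec:theory} constructs the estimator and states its guarantee.
Section~\ref{sec:lower} gives the lower bounds, and
Section~\ref{sec:conclusion} lists what remains open.
Appendices~\ref{app:upper}--\ref{app:tails} contain the proofs.

\section{General Theory for Learning-Curve Cancellation}\label{sec:theory}

The letters $c,C$ denote universal positive constants. A constant written
$C_*$ may depend on every fixed quantity, but never on $d$, the sample size
or $P$. The letter $G$ denotes a standard Gaussian variable or vector.

\begin{assumption}[Loss and covariates]\label{ass}
Fix $B,L\ge1$, $0<\eps\le1/2$ and $0<\alpha\le2$.
\begin{enumerate}[label=(A\arabic*),leftmargin=3em]
\item The loss is known and measurable. For every $y$, the function
$\ell(\cdot,y)$ is convex and $1$-Lipschitz, and $|\ell(0,y)|\le1$.
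\item $\E XX^\top\preceq I_d$, and $\|\ip Xu\|_{L^p}\le Lp^{1/\alpha}$ for
all unit vectors $u$ and all $p\ge1$.
\end{enumerate}
\end{assumption}

The cases $\alpha=2$ and $\alpha=1$ are the sub-Gaussian and sub-exponential
classes. Our examples are the logistic loss $\log(1+e^{-yt})$ and hinge loss
$(1-yt)_+$ with $y=\pm1$, and the absolute loss $|y-t|$ with $|y|\le1$. Put
\[
H=\min\Bigl\{\frac1\eps,\ \max\bigl\{1,\ \sup_y
 \operatorname{Lip}\partial_t\ell(\cdot,y)\bigr\}\Bigr\},\qquad
N=B\sqrt{H/\eps},\qquad\Lambda=BL/\eps,
\]
where the Lipschitz constant is infinite for a nonsmooth loss. Thus
$N=B/\sqrt\eps$ for logistic loss and $N=B/\eps$ for the other two.

\begin{definition}[Sample exponent]
Let $n^*(d)$ be the least $n$ for which some estimator is within $\eps$ of
$\OPT(P)$ with probability at least $2/3$, for every $P$ satisfying (A2).
Define
\[
\gamma^*=1-\limsup_{d\to\infty}\frac{\log n^*(d)}{\log d}.
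\]
\end{definition}

The standard Rademacher bound for empirical risk minimization gives
$n^*(d)\le CB^2d/\eps^2$, so $\gamma^*\ge0$.

\subsection{Exact Cancellation for Tree Polynomials}

\begin{definition}[Tree polynomial]
Let $\Gamma$ be a finite multigraph, with loops allowed, whose vertices
carry bounded measurable functions $c_v:\mathcal Y\to\R$. For a law $Q$, set
\begin{equation}\label{eq:graph}
\Gamma(Q)=\E\Bigl[\prod_vc_v(Y_v)\prod_{\text{edges }uv}\ip{X_u}{X_v}\Bigr],
\end{equation}
where the $(X_v,Y_v)$ are independent with law $Q$. A \emph{tree polynomial
of order $K$} is a finite linear combination of such functionals over trees
with at most $K$ vertices. The trees, functions and coefficients must not
depend on $d$ or $Q$.
\end{definition}

\begin{lemma}[Cycle bound]\label{lem:cycle}
If $\Gamma$ is connected with $s$ vertices and $e$ edges, and $P$ satisfies
(A2), then $|\Gamma(P)|\le C_*d^{\,e-s+1}$.
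\end{lemma}

\begin{proposition}[Exact cancellation]\label{prop:cancel}
Let $\Phi$ be a tree polynomial of order $K$, let $1\le m\le d$, and put
$\widehat\Phi=\sum_{i=1}^Kw_i\Phi(\Pn_{im})$ with the weights
\eqref{eq:weights}. Under (A2),
\[
\E\widehat\Phi=\Phi(P),\qquad
\operatorname{Var}\widehat\Phi\le\frac{C_*}m\Bigl(\frac dm\Bigr)^{2K-2}.
\]
\end{proposition}

\subsection{Polynomial Gradient Descent}

Let $\psi$ be the probability density proportional to $(\sin(x/4)/x)^4$. Its
Fourier transform is supported in $[-1,1]$, and
$C_0=\max\{1,\int|x|\psi(x)\,dx\}$ is finite. Write
$f_\eta(t,y)=\int f(t-\eta x,y)\psi(x)\,dx$.

\begin{lemma}[Polynomial surrogates]\label{lem:poly}
Let $f(t,y)$ be measurable and $1$-Lipschitz in $t$, with $|f(0,y)|\le1$.
Let $0<\eta\le1$, $r\ge1$ and $0<\zeta<1$. Then
\[
|f_\eta-f|\le C_0\eta,\qquad|\partial_t^jf_\eta|\le\eta^{1-j}\quad(j\ge1).
\]
If $\alpha\ge1$, there are polynomials $p(\cdot,y),q(\cdot,y)$ of degree at
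most some $k\ge1$, with bounded measurable coefficients not depending on $d$
or $P$, such that under (A2)
\[
\|(q-f_\eta)(\ip X\theta,Y)\|_{L^2}\le\zeta,\qquad
\|(p-\partial_tf_\eta)(\ip X\theta,Y)\|_{L^2}\le\zeta\qquad(|\theta|\le r).
\]
If $\alpha=2$, one may take $k\le C(rL/\eta)^2+C\log(1/\zeta)$.
\end{lemma}

Apply the lemma to $f=\ell$, with
\begin{gather*}
\eta=\frac{\eps}{16C_0},\qquad\beta=16C_0H+1,\qquad
J=\lceil8B^2/\eps\rceil,\qquad r=2J+1,\\
T=\bigl\lceil B\sqrt{32\beta/\eps}\,\bigr\rceil,\qquad
\zeta=\frac{\eps}{80(T+1)^T}.
\end{gather*}
Let $a_0=1$, and let $a_j\in(0,1)$ solve $(1-a_j)/a_j^2=1/a_{j-1}^2$. For a
law $Q$ and $\lambda\in\mathcal G=\{1/J,2/J,\ldots,1\}$, start from
$\theta_0=z_0=0$ and iterate, for $0\le j<T$,
\begin{equation}\label{eq:agd}
\begin{aligned}
\vartheta_j&=(1-a_j)\theta_j+a_jz_j,\\
z_{j+1}&=z_j-(a_j\beta)^{-1}
 \bigl\{\E_Q[X\,p(\ip X{\vartheta_j},Y)]+\lambda\vartheta_j\bigr\},\\
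\theta_{j+1}&=(1-a_j)\theta_j+a_jz_{j+1}.
\end{aligned}
\end{equation}
This is Nesterov's method, in the form given by \citet{Tseng}, with $p$ in
place of the derivative of the loss. It reports the value
\[
\Phi_\lambda(Q)=\E_Q\,q(\ip X{\theta_T},Y)
 +\tfrac\lambda2\bigl(|\theta_T|^2-B^2\bigr).
\]

\begin{proposition}[Population accuracy]\label{prop:population}
Under Assumption~\ref{ass} with $\alpha\ge1$, each $\Phi_\lambda$ is a tree
polynomial of order $K=(k+1)^{T+1}$, and
\[
\Bigl|\max_{\lambda\in\mathcal G}\Phi_\lambda(P)-\OPT(P)\Bigr|\le\eps/4.
\]
If $\alpha=2$, then $2K\le\Lambda^{CN}$.
\end{proposition}

\subsection{Finite-Sample Guarantee}

Take $m=\lceil d^{1-1/(2K)}\rceil$ and $n=Km$. Run \eqref{eq:agd} on each of
the nested samples of sizes $m,2m,\ldots,Km$, and return
\[
\widehat{\OPT}=\max_{\lambda\in\mathcal G}\ \sum_{i=1}^Kw_i\,
 \Phi_\lambda(\Pn_{im}).
\]

\begin{theorem}[Sublinear estimation of learnability]\label{thm:upper}
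Under Assumption~\ref{ass} with $\alpha\ge1$,
\[
\Pr\bigl\{|\widehat{\OPT}-\OPT(P)|>\eps\bigr\}\le C_*d^{-1/(2K)}.
\]
Given the coefficients of $p(\cdot,Y_i)$ and $q(\cdot,Y_i)$, the estimator
uses at most $C_*nd$ arithmetic operations. In particular
$\gamma^*\ge1/(2K)>0$, and $\gamma^*\ge\Lambda^{-CN}$ when $\alpha=2$.
\end{theorem}

\begin{corollary}[Bayes error in the logistic model]\label{cor:bayes}
Suppose that (A2) holds with $\alpha\ge1$, that $Y=\pm1$, and that
$\Pr(Y=1\mid X)=(1+e^{-\ip X{\theta^*}})^{-1}$ with $|\theta^*|\le B$. Then
the Bayes classification error can be estimated within $\eps$, with
probability tending to one, from $C_*d^{1-\gamma}$ observations. Here
$\gamma>0$ does not depend on $d$, and $\gamma\ge\Lambda^{-CB/\eps}$ when
$\alpha=2$.
\end{corollary}

\section{Optimality of the Exponent}\label{sec:lower}

The hard instances are chains of hidden directions $v_1,\ldots,v_{T+1}$. The
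loss rewards a large coefficient on $v_1$ and forces neighboring
coefficients to be close. The optimum therefore depends on whether the far
end of the chain is free or pinned at zero. Each link, however, is invisible
to low-order moments.

\begin{lemma}[A link with cancelled moments]\label{lem:link}
For an integer $k\ge4$ and $0<\delta\le1/2$, there is a centrally symmetric
random pair $(U,V)$ such that:
\begin{enumerate}[label=(\roman*)]
\item $\E U^2=\E V^2=1$ and $\E[VU^j]=0$ for $0\le j\le k$;
\item $\E|U-V|\le8\delta$;
\item $\E\chi(bU-b'V)\ge\frac13\chi((b-b')/2)$ for all real $b,b'$ and all
even convex $\chi\ge0$;
\item its law is a mixture of $\mathcal N(0,I_2)$, with weight $\delta$, and
of laws $\mathcal N(z,\delta^2I_2)$ with $\|z\|_\infty\le3k/\delta$.
\end{enumerate}
\end{lemma}

\begin{proposition}[Free and pinned chains]\label{prop:chain}
Let $\varphi\ge0$ be convex and $1$-Lipschitz, with $\varphi(0)\le1$ and
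$g=\varphi(0)-\varphi(1)>0$. Fix integers $T\ge1$ and $k\ge4$. For large $d$
there are two finite families of laws of $W\in\R^d$, called free and pinned,
with
\[
\E WW^\top=I_d,\qquad
\|\ip Wu\|_{L^p}\le C_gkT^{3/2}\sqrt p\quad(|u|=1,\ p\ge1),
\]
where $C_g\ge1$ depends only on $g$, and with the following properties.
\begin{enumerate}[label=(\alph*)]
\item Under a free law, $\E\varphi(\ip W\theta)\le\varphi(0)-3g/8$ for some
$|\theta|\le24T/g^2$.
\item Under a pinned law, $\E\varphi(\ip W\theta)\ge\varphi(0)-g/8$ for
every $\theta\in\R^d$.
\item Let $\gamma=(k/2)^{-T}$ and $n\le d^{1-\gamma}$. Draw a law at random
from one family, and then draw $n$ observations from it. For suitable priors
on the families, the total variation distance between the two resulting
sample laws tends to zero as $d\to\infty$.
\end{enumerate}
\end{proposition}

\begin{theorem}[The optimal exponent]\label{thm:lower}
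Let $\ell$ be the logistic, hinge or absolute loss, and let $\alpha=2$,
$B\ge C$ and $\eps\le c$. If $L\ge(B/\eps)^3$, then
\[
L^{-CN}\le\gamma^*\le L^{-cN}.
\]
For logistic and absolute loss, this remains true when $\E XX^\top$ is known
to be $I_d$. For all three losses and every $L\ge1$, we have
$\gamma^*\le2^{-cB^{2/5}}$.
\end{theorem}

\begin{proposition}[Exponential tails are the threshold]\label{prop:tails}
For every $0<\alpha<1$ there are $L$ and $\eps$, depending only on $\alpha$,
such that $\gamma^*=0$ for the absolute loss and every $B\ge1$.
\end{proposition}

\section{Conclusion}\label{sec:conclusion}

Cancelling an entire learning curve makes the optimal convex risk estimable
from polynomially fewer observations than learning requires. The size of the
saving is governed by the iteration count of accelerated gradient descent,
and no other estimator can improve its order.

The results have limits. The constants $C_*$ are enormous, and we make no
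claim about practical sample sizes. The two bounds match only when $L$ is
polynomially large in $B/\eps$. For fixed $L$ and fixed small $\eps$, they
place $\log(1/\gamma^*)$ between orders $B^{2/5}$ and $B\log B$. We also do
not determine the exponent for exactly Gaussian covariates with arbitrary
labels.

\appendix
\section{General Theory and Proofs}\label{app:upper}

\subsection{Proof of Lemma~\ref{lem:cycle}}

Choose a spanning tree, and expand every other edge as
$\ip{X_u}{X_v}=\sum_{a=1}^dX_{u,a}X_{v,a}$. This produces $d^{\,e-s+1}$
terms. Fix one term, root the spanning tree, and integrate from the leaves
toward the root. A nonroot vertex $v$ passes to its parent the vector
\[
b_v=\E\Bigl[c_v(Y)\,X\prod_{u\text{ child of }v}\ip X{b_u}\prod_aX_a\Bigr],
\]
where the last product runs over the coordinates attached to $v$ by the
expanded edges. Suppose that $v$ has degree $j$ in $\Gamma$. Testing against
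a unit vector and using H\"older's inequality gives
$|b_v|\le\|c_v\|_\infty(Lj^{1/\alpha})^j\prod_u|b_u|$. The root produces a
scalar with the same bound. Each term is therefore at most $C_*$ in absolute
value.\qed

\subsection{Proof of Proposition~\ref{prop:cancel}}

It suffices to treat one tree $\Gamma$ with $s\le K$ vertices. For a map
$\iota$ from its vertices to $\{1,\ldots,m\}$, let $h_\iota$ be the product
in \eqref{eq:graph} evaluated at the observations indexed by $\iota$. Then
$\Gamma(\Pn_m)=m^{-s}\sum_\iota h_\iota$. Grouping the maps by the partition
$\pi$ of the vertices that they induce gives
\[
\E\,\Gamma(\Pn_m)=\sum_\pi\frac{m(m-1)\cdots(m-|\pi|+1)}{m^s}\,
 (\Gamma/\pi)(P).
\]
Here $\Gamma/\pi$ merges the vertices in each block and multiplies their
functions. Each fraction is a polynomial in $1/m$ of degree at most $s-1$.
Its constant term is one for the partition into singletons and zero
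otherwise. This proves \eqref{eq:curve}, and \eqref{eq:weights} gives
unbiasedness.

The covariance of $h_\iota$ and $h_{\iota'}$ vanishes unless the images of
$\iota$ and $\iota'$ meet. Suppose that they meet and that their union has
$2s-j$ elements, where $1\le j\le2s-1$. There are at most $C_*m^{2s-j}$ such
pairs. The expectation $\E h_\iota h_{\iota'}$ is the value of a connected
multigraph with $2s-2$ edges and $2s-j$ vertices. By Lemma~\ref{lem:cycle},
it is at most $C_*d^{j-1}$ in absolute value. If the two images have $s-j_1$
and $s-j_2$ elements, then $j_1+j_2\le j-1$, and the same lemma gives
$|\E h_\iota\,\E h_{\iota'}|\le C_*d^{j_1+j_2}\le C_*d^{j-1}$. Thus, for
every $m\ge1$,
\[
\operatorname{Var}\Gamma(\Pn_m)\le C_*\sum_{j=1}^{2s-1}d^{j-1}m^{-j}.
\]
Apply this at the sizes $m,\ldots,Km$ and use Minkowski's inequality.\qed

\subsection{Proof of Lemma~\ref{lem:poly}}

The bound on $f_\eta-f$ follows from the Lipschitz condition. The function
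$\partial_tf_\eta$ is bounded by one and has spectrum in $[-1/\eta,1/\eta]$.
Bernstein's inequality states that $\|h'\|_\infty\le\|h\|_\infty/\eta$ for
any bounded $h$ with that spectrum. Iterating it gives the derivative bounds.

Write $S=\ip X\theta$. For $\alpha=2$, let $q$ and $p$ be the Taylor
polynomials of degree $k$ at zero of $f_\eta$ and $\partial_tf_\eta$. With
$j=k+1$, both remainders are at most $(|S|/\eta)^j/j!$. Their $L^2$ norms
are therefore at most
\[
\bigl(erL\sqrt{2/j}\,/\eta\bigr)^j\le2^{-j}
\qquad\text{if }j\ge8e^2(rL/\eta)^2.
\]
This proves the quantitative claim.

For $\alpha\ge1$, put $b=4erL$. Expanding the exponential gives
$\E e^{2|S|/b}\le2$. It therefore suffices to approximate within $\zeta/2$
in the norm $\sup_t|h(t)|e^{-|t|/b}$. By Bernstein's weighted approximation
theorem, polynomials are dense in this norm among continuous $h$ with
$h(t)e^{-|t|/b}\to0$ at infinity; see \citet{Lubinsky}. The functions
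$f_\eta(\cdot,y)$ and $\partial_tf_\eta(\cdot,y)$ are $1/\eta$-Lipschitz and
uniformly bounded at zero. By the Arzel\`a--Ascoli theorem they form a
totally bounded set in this norm, so a finite list of polynomials
approximates all of them. For each $y$, choose the first suitable member of
the list.\qed

\subsection{Proof of Proposition~\ref{prop:population}}

\paragraph{Tree structure.}
For a rooted tree, define a vector by inserting the factor $X_{\rm root}$ in
\eqref{eq:graph}. If $\vec\Gamma_1,\ldots,\vec\Gamma_j$ are such vectors,
then $\E_Q[c(Y)X\prod_i\ip X{\vec\Gamma_i}]$ is the vector of the tree
obtained by joining their roots to a new root. By induction, $\theta_j$ and
$z_j$ are linear combinations of vectors of trees with at most $(k+1)^j$
vertices. The first term of $\Phi_\lambda$ again joins at most $k$ trees to
a new vertex, and $|\theta_T|^2$ joins two roots by an edge. Thus
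$\Phi_\lambda$ has order $(k+1)^{T+1}$. For $\alpha=2$ we have
$T\le CN\le C\Lambda$ and $rL/\eta\le C\Lambda^2$. Hence $k\le C\Lambda^4$
and $2K\le\Lambda^{CN}$.

\paragraph{Exact iteration.}
Put
\[
R_\eta(\theta)=\E\ell_\eta(\ip X\theta,Y),\qquad
F_\lambda(\theta)=R_\eta(\theta)+\tfrac\lambda2(|\theta|^2-B^2).
\]
Then $|R_\eta-R|\le\eps/16$ and $|\nabla R_\eta|\le1$. Convolution preserves
convexity and any bound on the second derivative, so $F_\lambda$ is convex
with $\beta$-Lipschitz gradient. Let $\bar\theta_j,\bar z_j,\bar\vartheta_j$
follow \eqref{eq:agd} with the braces replaced by
$\nabla F_\lambda(\bar\vartheta_j)$. Since
$\bar\theta_{j+1}-\bar\vartheta_j=a_j(\bar z_{j+1}-\bar z_j)$, smoothness
and convexity give, for every $u$,
\[
F_\lambda(\bar\theta_{j+1})-F_\lambda(u)
\le(1-a_j)\{F_\lambda(\bar\theta_j)-F_\lambda(u)\}
+\tfrac12\beta a_j^2\bigl(|\bar z_j-u|^2-|\bar z_{j+1}-u|^2\bigr).
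\]
Dividing by $a_j^2$ and telescoping yields
\begin{equation}\label{eq:potential}
a_j^{-2}\{F_\lambda(\bar\theta_{j+1})-F_\lambda(u)\}
+\tfrac\beta2|\bar z_{j+1}-u|^2\le\tfrac\beta2|u|^2 .
\end{equation}
The recursion for $a_j$ gives $(j+2)/2\le1/a_j\le j+1$.

Let $\theta^\circ$ minimize $R_\eta$ over the ball of radius $B$. Taking
$u=\theta^\circ$ in \eqref{eq:potential} gives, for all
$\lambda\in\mathcal G$,
\begin{equation}\label{eq:above}
F_\lambda(\bar\theta_T)\le R_\eta(\theta^\circ)+\eps/16.
\end{equation}
The Lagrange multiplier $\lambda^*$ of the constraint satisfies
$0\le\lambda^*\le1/B\le1$ and $\min F_{\lambda^*}=R_\eta(\theta^\circ)$. For
a grid point $\lambda\in[\lambda^*,\lambda^*+1/J]$, we have
$F_\lambda\ge F_{\lambda^*}-B^2/(2J)\ge R_\eta(\theta^\circ)-\eps/16$
everywhere. Consequently,
\begin{equation}\label{eq:exact}
\Bigl|\max_{\lambda\in\mathcal G}F_\lambda(\bar\theta_T)-\OPT(P)\Bigr|
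\le\eps/8.
\end{equation}

\paragraph{Stability.}
The minimizer of $F_\lambda$ has norm at most $1/\lambda$. Taking it as $u$
in \eqref{eq:potential} shows that all exact iterates have norm at most
$2/\lambda\le2J$. Run \eqref{eq:agd} with $Q=P$, and let
$e_j=\max\{|\theta_j-\bar\theta_j|,|z_j-\bar z_j|\}$. If $e_j\le1$, then
$|\vartheta_j|\le r$. Lemma~\ref{lem:poly} and $\E XX^\top\preceq I_d$ then
show that the braces in \eqref{eq:agd} differ from
$\nabla F_\lambda(\vartheta_j)$ by at most $\zeta$. Thus
$e_{j+1}\le e_j+T(e_j+\zeta)$, and induction gives
$e_j\le(T+1)^T\zeta=\eps/80$ for all $j\le T$. On the ball of radius
$2/\lambda+1$ we have $|\nabla F_\lambda|\le4$. Therefore
\[
|\Phi_\lambda(P)-F_\lambda(\bar\theta_T)|\le\zeta+4e_T\le\eps/16.
\]
Combine this with \eqref{eq:exact}.\qed

\subsection{Proofs of Theorem~\ref{thm:upper} and Corollary~\ref{cor:bayes}}

With $m=\lceil d^{1-1/(2K)}\rceil$, Proposition~\ref{prop:cancel} bounds the
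variance of each extrapolated value by $C_*d^{-1/(2K)}$. Chebyshev's
inequality, a union bound over $\mathcal G$ and
Proposition~\ref{prop:population} give the probability bound. There are
$JKT$ gradient steps, each costing $O(n(d+k))$ operations. This proves the
theorem.

For the corollary, run \eqref{eq:agd} for the logistic loss with accuracy
$\eps'=\eps^2/8$ and $\lambda=1/J$. By \eqref{eq:above} and the bound on
$e_T$, the population iterate satisfies $R(\theta_T)\le R(\theta^*)+\eps'$.
Write $\mathsf s(t)=(1+e^{-t})^{-1}$. The excess logistic risk is a mean
Kullback--Leibler divergence, so Pinsker's inequality gives
\[
\E\bigl|\mathsf s(\ip X{\theta_T})-\mathsf s(\ip X{\theta^*})\bigr|
\le\sqrt{\eps'/2}=\eps/4.
\]
The Bayes error is $\E f(\ip X{\theta^*})$ with
$f=\min\{\mathsf s,1-\mathsf s\}$. Let $\tilde q$ be the surrogate of $f$
from Lemma~\ref{lem:poly}, with the same $\eta,r,\zeta$. Then
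$Q\mapsto\E_Q\tilde q(\ip X{\theta_T(Q)})$ is a tree polynomial whose value
at $P$ is within $\eps/2$ of the Bayes error. For $\alpha=2$, twice its
order is at most $\Lambda^{CB/\eps}$. Apply
Proposition~\ref{prop:cancel}.\qed

\section{Proofs of the Lower Bound}\label{app:lower}

\subsection{Proof of Lemma~\ref{lem:link}}

Put $M=3k/\delta$ and $E=\{u:1/\delta\le|u|\le M\}$. Let $q$ be a polynomial
of degree at most $k$, with supremum norm $\|q\|$ on $[-M,M]$. Bernstein's
inequality for algebraic polynomials states that
$|q'(u)|\le k\|q\|/\sqrt{M^2-u^2}$. It shows that $q$ changes by at most
$\|q\|/2$ between any point of $[-1/\delta,1/\delta]$ and the nearest point
of $E$. Hence $|q(1)|\le\|q\|\le2\sup_E|q|$. By the Hahn--Banach and Riesz
theorems, there is a signed measure $\nu$ on $E$ with
\begin{equation}\label{eq:nu}
\int q\,d\nu=q(1)\quad(\deg q\le k),\qquad1\le|\nu|(E)\le2.
\end{equation}
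Write $d\nu=\varsigma\,d|\nu|$ with $\varsigma=\pm1$. Add a unit mass at
$(1,1)$ to the image of $u^{-2}|\nu|(du)$ under
$u\mapsto(u,-\varsigma(u)u)$. The total mass $Z$ lies in $[1,3/2]$.
Normalize, multiply by an independent random sign, and call the resulting
pair $(U_0,V_0)$.

For even $j$, symmetry gives $\E V_0U_0^j=0$. For odd $j\le k$,
\eqref{eq:nu} gives
\[
Z\,\E V_0U_0^j=1-\int u^{j-1}\,d\nu=0.
\]
Also $\E U_0^2=\E V_0^2=(1+|\nu|(E))/Z\in[4/3,3]$ and
$\E|U_0-V_0|\le4\delta$. Choose $\sigma\in[1/2,1]$ with
$\sigma^2\E U_0^2=1-\delta^2$. Let $(U,V)=\sigma(U_0,V_0)+\delta G$ with
probability $1-\delta$, and $(U,V)=G$ otherwise, where $G$ is an independent
standard Gaussian pair.

Properties (i), (ii) and (iv) follow, using the binomial theorem for (i).
With probability $(1-\delta)/Z\ge1/3$, the pair is
$\pm\sigma(1,1)+\delta G$. Restricting to this event and applying Jensen's
inequality to $G$ proves (iii).\qed

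\subsection{Proof of Proposition~\ref{prop:chain}: construction and risks}

Put $c_0=g^2/12$, $\kappa=c_0/\sqrt T$ and $\delta=gc_0/(64T)$, and take
$(U,V)$ from Lemma~\ref{lem:link}. Split the coordinates into $T+1$ blocks
of size $D=\lfloor d/(T+1)\rfloor$. Any remaining coordinates are
independent standard Gaussians. The prior draws $v_t$ in block $t$,
independently and uniformly from $\{\pm D^{-1/2}\}^D$. For a scalar random
variable $\xi$, write
\[
[\xi]_v=\xi v+(I-vv^\top)G,
\]
with a fresh Gaussian vector at each use. The vector $W$ has one of the
following types, and vanishes on the blocks not mentioned.
\begin{itemize}
\item \emph{Source}, with probability $1/2$. Block $1$ equals
$[\kappa+\sqrt{(1-\kappa^2)/2}\,(U-V)]_{v_1}$.
\item \emph{Link $t$}, with probability $1/(2T)$ for each $1\le t\le T$.
Blocks $t$ and $t+1$ equal $\sqrt T\,x$ and $-\sqrt T\,x'$. The
\emph{input} is $x=[U]_{v_t}$ and the \emph{output} is $x'=[V]_{v_{t+1}}$.
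\end{itemize}
These are the free laws. In a pinned law, the output of link $T$ is replaced
by an independent standard Gaussian vector.

By Lemma~\ref{lem:link}(i), $\E WW^\top$ is the identity, except that it
equals $I/2$ on block $T+1$. Multiplying that block by $\sqrt2$ makes $W$
isotropic and cannot harm (a), (b) or (c), so we omit the factor below.
Property (iv) gives the moment bound, because $3k/\delta\le C_gkT$.

For (a), take $\theta=(\sqrt T/c_0)\sum_{t\le T+1}v_t$, whose norm is at
most $24T/g^2$. Then $\ip W\theta$ is within $(T/c_0)|U-V|$ of $1$ for a
source and of $0$ for a link. Hence
\[
\E\varphi(\ip W\theta)\le\varphi(0)-g/2+8\delta T/c_0=\varphi(0)-3g/8.
\]

For (b), let $\chi(s)=\{\varphi(s)+\varphi(-s)\}/2-\varphi(0)$, which is
even, convex and nonnegative. Convexity gives
$\varphi(-s)\ge\varphi(0)+gs$ for $s\ge0$. Since $\varphi\ge0$ and
$\varphi(0)\le1$, it follows that $\chi(s)\ge(g|s|-1)_+/2$. Put
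$b_t=\sqrt T\ip\theta{v_t}$ for $t\le T$, and $b_{T+1}=0$.

Jensen's inequality removes the centered Gaussian components, including the
output of link $T$. By symmetry and Lemma~\ref{lem:link}(iii), the
conditional risk of link $t$ is at least
$\varphi(0)+\frac13\chi((b_t-b_{t+1})/2)$. The conditional risk of the
source is at least $\varphi(c_0b_1/T)\ge\varphi(0)-c_0|b_1|/T$. Average over
the links, use convexity of $\chi$, and put $s=|b_1|/(2T)$. This gives
\[
2\{\E\varphi(\ip W\theta)-\varphi(0)\}
\ge-2c_0s+\tfrac16(gs-1)_+\ge-2c_0/g=-g/6,
\]
where we used $2c_0\le g/6$. This proves (b).

\subsection{Proof of Proposition~\ref{prop:chain}: indistinguishability}

We use two standard facts. For independent uniform
$v,v'\in\{\pm D^{-1/2}\}^D$, the overlap $\omega=\ip v{v'}$ satisfies
\begin{equation}\label{eq:prior}
\E e^{aD\omega^2}\le(1-2a)^{-1/2}\qquad(0\le a<1/2).
\end{equation}
The orthonormal Hermite polynomials satisfy, for unit $v,v'$,
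\begin{equation}\label{eq:hermite}
\E\,\mathsf h_j(\ip Gv)\,\mathsf h_l(\ip G{v'})=\mathbf 1_{j=l}\,\omega^j.
\end{equation}

\begin{lemma}[Posterior overlap]\label{lem:overlap}
Let $v$ be uniform on $\{\pm D^{-1/2}\}^D$. Suppose that, given $v$, the
data have density $\mathcal L_v$ with respect to a probability measure $\Q$,
and that
\[
\E_\Q\mathcal L_v\mathcal L_{v'}\le Me^{D\ip v{v'}^2/8}
\quad\text{for all }v,v'.
\]
Let $\rho$ be the inner product of two conditionally independent draws from
the posterior. Then $\E e^{D\rho^2/8}\le\sqrt{2M}$.
\end{lemma}

\begin{proof}
The data have density $\bar{\mathcal L}=\E_v\mathcal L_v$, and the posterior
has density $\mathcal L_v/\bar{\mathcal L}$ with respect to the prior. The
conditional Cauchy--Schwarz inequality gives
\[
\E e^{D\rho^2/8}\le\E\bigl(\E[e^{D\rho^2/4}\mid\text{data}]\bigr)^{1/2}
=\E_\Q\bigl(\E_{v,v'}\mathcal L_v\mathcal L_{v'}e^{D\omega^2/4}\bigr)^{1/2}.
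\]
By Jensen's inequality and \eqref{eq:prior}, this is at most
$(M\,\E e^{3D\omega^2/8})^{1/2}\le\sqrt{2M}$.
\end{proof}

We may give the statistician $n$ observations of every type, since the
original sample can be generated from these. Constants in $O(\cdot)$ depend
on $g,k,T$ only. We have $n=O(D^{1-\gamma})=o(D)$.

\paragraph{Hermite coefficients of a link.}
Let $f$ be the density of $(U,V)$ with respect to $\mathcal N(0,I_2)$. By
Lemma~\ref{lem:link}(iv), $A=\|f\|_{L^2}^2$ is finite. Write
\[
f(s,s')=\sum_lf_l(s)\mathsf h_l(s')
=\sum_{j,l}f_{jl}\,\mathsf h_j(s)\mathsf h_l(s'),\qquad
\mathcal K_l(\rho)=\sum_jf_{jl}^2\,\rho^j.
\]
The function $f_0$ is the Gaussian density ratio of $U$, so $f_0\ge\delta$.
Since $f_{10}=\E U=0$ and $f_{j1}=\E[\mathsf h_j(U)V]=0$ for $j\le k$, we
have for $|\rho|\le1$
\begin{equation}\label{eq:kernels}
0\le\mathcal K_0(\rho)\le1+A\rho^2,\qquad
|\mathcal K_1(\rho)|\le A|\rho|^k,\qquad\sum_l|\mathcal K_l(\rho)|\le A.
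\end{equation}

\paragraph{Passing through one link.}
For $1\le t\le T$, let $\mathcal F_t$ consist of the source data, all data
from links before $t$, and the inputs $x_1,\ldots,x_n$ of link $t$. Its law
is the same in both families. Let $\rho_t$ be the overlap of two
conditionally independent draws of $v_t$ given $\mathcal F_t$.

Under $\Q_t$, let $\mathcal F_t$ have its true law, and let the outputs
$x'_1,\ldots,x'_n$ of link $t$ be independent standard Gaussians. The
direction $v_{t+1}$ is independent of $(v_t,\mathcal F_t)$. In the free
family, given $v_{t+1}=v$, these data therefore have $\Q_t$-density
\[
\mathcal L_v=\sum_{\vec l\in\mathbb N_0^n}\Theta_{\vec l}
 \prod_{i=1}^n\mathsf h_{l_i}(\ip{x'_i}v),\qquad
\Theta_{\vec l}=\E\Bigl[\prod_{i\in I}
 \frac{f_{l_i}}{f_0}(\ip{x_i}{v_t})\Bigm|\mathcal F_t\Bigr],
\]
where $I=\{i:l_i\ge1\}$. By \eqref{eq:hermite},
\begin{equation}\label{eq:expand}
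\E_{\Q_t}\mathcal L_v\mathcal L_{v'}
=\sum_{\vec l}\omega^{l_1+\cdots+l_n}\,\E\Theta_{\vec l}^2.
\end{equation}

To bound one term, delete the inputs $x_i$, $i\in I$, from $\mathcal F_t$.
Call the remaining data $\mathcal F'$, and let $\pi$ be the posterior of
$v_t$ given $\mathcal F'$. Given $\mathcal F'$, the deleted inputs have
Gaussian density ratio
\[
Z=\int\prod_{i\in I}f_0(\ip{x_i}u)\,\pi(du)\ge\delta^{|I|}.
\]
Bayes' formula gives
$\Theta_{\vec l}=Z^{-1}\int\prod_{i\in I}f_{l_i}(\ip{x_i}u)\,\pi(du)$.
Integrating $Z\Theta_{\vec l}^2$ against the Gaussian measure and using
\eqref{eq:hermite}, we obtain
\[
\E[\Theta_{\vec l}^2\mid\mathcal F']\le\delta^{-|I|}
\iint\prod_{i\in I}\mathcal K_{l_i}(\ip u{u'})\,\pi(du)\pi(du').
\]
The product is a power series with nonnegative coefficients. For every
integer $j\ge0$, conditional Jensen gives
\[
\E\iint\ip u{u'}^j\,\pi(du)\pi(du')
=\E\bigl|\E[v_t^{\otimes j}\mid\mathcal F']\bigr|^2
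\le\E\bigl|\E[v_t^{\otimes j}\mid\mathcal F_t]\bigr|^2=\E\rho_t^j.
\]
Hence
$\E\Theta_{\vec l}^2\le\delta^{-|I|}\E\prod_{i\in I}\mathcal K_{l_i}(\rho_t)$.
Put $A'=A/\delta$. Summing in \eqref{eq:expand} and using
\eqref{eq:kernels} yields
\begin{equation}\label{eq:step}
\E_{\Q_t}\mathcal L_v\mathcal L_{v'}
\le\E\bigl(1+A'|\rho_t|^k+A'\omega^2\bigr)^n
\le M_t\,e^{A'n\omega^2},\qquad M_t=\E e^{A'n|\rho_t|^k}.
\end{equation}

\paragraph{Induction along the chain.}
We show that there are constants $C_t\ge1$ such that
\begin{equation}\label{eq:induction}
\E e^{D\rho_t^2/8}\le e^{J_t},\qquad
J_t=C_tD^{1-\gamma(k/2)^{t-1}}\qquad(1\le t\le T).
\end{equation}
Given $v_t$, the inputs of link $t$ are independent of the earlier data.
With a Gaussian reference measure, they multiply the inner product of the
likelihoods by $\mathcal K_0(\omega)^n\le e^{An\omega^2}$. The source has a
square-integrable Gaussian density ratio by Lemma~\ref{lem:link}(iv). For
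$t=1$, Lemma~\ref{lem:overlap} therefore applies with $M=e^{O(n)}$, which
gives \eqref{eq:induction}.

Suppose that \eqref{eq:induction} holds at $t$. For large $D$, on the event
$\rho_t^2>32J_t/D$ we have
\[
A'n|\rho_t|^k\le D\rho_t^2/16\le D\rho_t^2/8-2J_t.
\]
Splitting the expectation on this event gives
\begin{equation}\label{eq:Mt}
M_t\le\exp\{A'n(32J_t/D)^{k/2}\}+e^{-J_t}
\le\exp\bigl\{O(D^{1-\gamma-\gamma(k/2)^t})\bigr\}+e^{-J_t}.
\end{equation}
If $t<T$, add the inputs of link $t+1$ to the data in \eqref{eq:step}. Since
$(A+A')n\le D/8$ for large $D$, Lemma~\ref{lem:overlap} applies with
$M=M_t$. The exponent $1-\gamma(k/2)^t$ is positive, so
\eqref{eq:induction} follows at $t+1$.

For $t=T$, we have $\gamma(k/2)^T=1$ and $J_T\to\infty$. Thus \eqref{eq:Mt}
gives $M_T\to1$. The pinned law of all the data is exactly $\Q_T$, and the
free law has density $\E_v\mathcal L_v$ with respect to it. By
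\eqref{eq:step} and \eqref{eq:prior}, their chi-squared divergence is at
most
\[
M_T(1-2A'n/D)^{-1/2}-1\longrightarrow0.
\]
This proves (c).\qed

\subsection{Proof of Theorem~\ref{thm:lower}}

If $L\ge(B/\eps)^3$, then $\Lambda\le L^{4/3}$, and Theorem~\ref{thm:upper}
gives $\gamma^*\ge L^{-CN}$.

For the converse, we transform the laws of Proposition~\ref{prop:chain} into
laws of $(X,Y)$ whose optimal risks differ by more than $2\eps$. An accurate
estimator would then force total variation distance at least $1/3$, so (c)
gives $\gamma^*\le(k/2)^{-T}$. Below, $\varsigma,\varsigma'$ are independent
random signs, independent of $W$.

\paragraph{Logistic loss.}
Take $\varphi(t)=\log(1+e^{-t})$ and $p=9\eps/g\le1$. Let $Y=\varsigma$. Let
$X=YW/\sqrt p$ with probability $p$, and $X=0$ otherwise. Then
$\E XX^\top=I_d$ and
\[
R(\theta)=(1-p)\varphi(0)+p\,\E\varphi(\ip W\theta/\sqrt p).
\]
With $T=\lfloor g^2B/(24\sqrt p)\rfloor$, the rescaled vector from (a) has
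norm at most $B$. The risk gap is at least $pg/4=9\eps/4$.

\paragraph{Absolute loss.}
Take $\varphi(t)=|1-t|$, so that $g=1$. Let $h=9\eps$, $Y=\varsigma h$ and
$X=\varsigma W$. Then $\E XX^\top=I_d$ and
$R(\theta)=h\,\E\varphi(\ip W\theta/h)$. With $T=\lfloor B/(24h)\rfloor$,
the risk gap is at least $h/4=9\eps/4$.

\paragraph{Hinge loss.}
Use the laws for $\varphi(t)=|1-t|$ in dimension $d-1$, with $h=54\eps\le1$.
Let $\widetilde W$ equal $(1-\varsigma h,\varsigma W)$, $(1,0)$ or $(-1,0)$,
each with probability $1/3$. Put $Y=\varsigma'$ and $X=Y\widetilde W/2$, so
that $\E XX^\top\preceq I_d$. At the parameter $2(\theta_0,\theta)$, three
times the risk is
\[
\E\bigl(1-\theta_0+\varsigma\{h\theta_0-\ip W\theta\}\bigr)_+
+(1-\theta_0)_++(1+\theta_0)_+ .
\]
The first term has slope in $[-1,0]$ as a function of $\theta_0$, so the sum
is minimized at $\theta_0=1$. The risk there is
$\frac23+\frac16\E|h-\ip W\theta|$. With
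$T=\lfloor(B/2-1)/(24h)\rfloor$, the vector supplied by (a) gives a
parameter of norm at most $B$. The risk gap is at least $h/24=9\eps/4$.

\paragraph{Choice of $k$.}
In each case $T\ge cN$, and (A2) holds with constant at most
$C_1k(B/\eps)^{3/2}$ for a universal $C_1$. Take
$k=\lfloor\sqrt L/C_1\rfloor$, which is admissible because
$L\ge(B/\eps)^3$. For $B\ge C$ we have $k/2\ge L^{1/3}\ge2$. Hence
$\gamma^*\le L^{-cN}$.

For the last assertion, let $\varphi(t)=\ell(t,1)$, $k=4$, $Y=\varsigma$ and
$X=YW/(4C_gT^{3/2})$. Then (A2) holds with $L=1$. The rescaled vector from
(a) has norm at most $B$ if $T=\lfloor cB^{2/5}\rfloor$, and the risk gap
$g/4$ exceeds $2\eps$.\qed

\section{Proof of Proposition~\ref{prop:tails}}\label{app:tails}

We use a classical moment-indeterminate pair \citep[see][]{Stoyanov}, with
densities proportional to
\[
e^{-|t|^\alpha}\bigl\{1\pm\cos\bigl(|t|^\alpha\tan(\pi\alpha/2)\bigr)\bigr\}.
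\]
For $z=1-i\tan(\pi\alpha/2)$, the integral
\[
\int_0^\infty t^je^{-zt^\alpha}\,dt
=\alpha^{-1}\Gamma\bigl((j+1)/\alpha\bigr)z^{-(j+1)/\alpha}
\]
has argument $\pi(j+1)/2$. Its real part vanishes for even $j$, but not for
$j=1$. The two symmetric laws therefore have identical moments and different
first absolute moments. Rescale them to have variance $1/2$. Let
$\Delta\in(0,1)$ be the difference of their first absolute moments, and put
$\eps=\Delta/8$.

Fix $\gamma\in(0,1)$ and an integer $k\ge4/\gamma$. By the theorem of
\citet{Richter}, the integrals of finitely many integrable functions under a
probability measure are reproduced by a finitely supported probability
measure. Apply it to $t,\ldots,t^k$, $|t|$ and $\exp(c_\alpha|t|^\alpha)$,
with $c_\alpha$ small. We obtain finitely supported variables $\xi_\pm$
whose first $k$ moments agree and whose first absolute moments differ by
$\Delta$. They satisfy $\|\xi_\pm\|_{L^p}\le C_\alpha p^{1/\alpha}$, with
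$C_\alpha$ independent of $k$.

Let $v$ be uniform on $\{\pm d^{-1/2}\}^d$, and let $Y$ be uniform on
$\{0,1\}$. Put $X=[1+\eps G]_v$ if $Y=1$, and $X=[\xi_\pm+\eps G]_v$ if
$Y=0$. Then (A2) holds with $L$ depending only on $\alpha$. With
$b=\ip\theta v$, Jensen's inequality gives
\[
R(\theta)\ge\tfrac12|1-b|+\tfrac12|b|\,\E|\xi_\pm|\ge\tfrac12\E|\xi_\pm|,
\qquad\text{while}\qquad R(v)\le\tfrac12\E|\xi_\pm|+\eps.
\]
The two optimal risks thus differ by at least $\Delta/2-\eps=3\eps$.

Take $n=\lfloor d^{1-\gamma}\rfloor$, and pass from one hypothesis to the
other by changing one observation at a time. Each observation has a density
$f_v^\pm$ with respect to $\mathcal N(0,I_d)\otimes\mathrm{Unif}\{0,1\}$,
with $L^2$ norm at most $C_*$. Let $\pi$ be the posterior of $v$ given the
other $n-1$ observations, and let $\rho$ be its overlap.
Lemma~\ref{lem:overlap} gives $\E e^{d\rho^2/8}\le e^{J}$ with $J=C_*n\ge n$.
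By Markov's inequality,
\[
\E|\rho|^k\le(16J/d)^{k/2}+e^{-J}.
\]
The Hermite coefficients of $f_v^+-f_v^-$ vanish through order $k$. By
\eqref{eq:hermite}, one change therefore costs at most
\[
\E\Bigl\|\int(f_v^+-f_v^-)\,\pi(dv)\Bigr\|_{L^2}
\le C_*(\E|\rho|^k)^{1/2}
\]
in total variation. The total cost is at most
$C_*n\{(n/d)^{k/4}+e^{-n/2}\}$, which tends to zero. Hence
$\gamma^*\le\gamma$ for every $\gamma>0$.\qed

\end{document}
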